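# A short proof of the Matsushima–Lichnerowicz theorem for cscK cone metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng proved the Matsushima–Lichnerowicz structure theorem for constant scalar curvature Kähler (cscK) metrics with cone angle less than $\pi$ along a smooth divisor. We give a short proof of their full statement, including the description by the kernel of the Lichnerowicz operator on $\mathcal C^{4,\alpha,\beta}$. The only result on cone metrics that we quote is Donaldson's Schauder theorem for the Laplacian. No estimate of Christoffel symbols or of the Riemann tensor is needed, and the proof of reductivity works for every cone angle less than $2\pi$.

## 1. Introduction

### Setting

Let $(X,\omega_0)$ be a compact connected Kähler manifold of dimension $n$, let $D$ be a smooth divisor, and put $M=X\setminus D$. Fix $0<\beta<1$ and $0<\alpha<\min(1,\beta^{-1}-1)$. Functions may be complex valued.

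An *adapted chart* is a polydisc with coordinates $(\zeta,z')=(\zeta,z_2,\dots,z_n)$ in which $D=\{\zeta=0\}$. Put
$$r=|\zeta|^\beta,\qquad \xi=|\zeta|^{\beta-1}\zeta,\qquad z_1=\log\zeta .$$
We always use $z_1$ as the first coordinate, so that $\partial_1=\zeta\partial_\zeta$ and $\partial_1r^2=\beta r^2$. The indices $a,b,c$ run from $1$ to $n$, and $k,l$ run from $2$ to $n$. We write $v_a$, $v_{a\bar b}$ for partial derivatives.

We abbreviate Donaldson's spaces $\mathcal C^{,\alpha,\beta}$ and $\mathcal C^{2,\alpha,\beta}$ to $\mathcal C^\alpha$ and $\mathcal C^{2,\alpha}$. Away from $D$ they are the usual Hölder spaces. In an adapted chart, $\mathcal C^\alpha$ consists of the locally $\alpha$-Hölder functions of $(\xi,z')$, and $\mathcal C_0^\alpha$ of those that vanish on $D$. The condition $v\in\mathcal C^{2,\alpha}$ reads
$$
v,\ v_k,\ v_{\bar k},\ v_{k\bar l},\ \frac{v_{1\bar1}}{r^2}\in\mathcal C^\alpha,
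\qquad
\frac{v_1}{\xi},\ \frac{v_{1\bar k}}{\xi},\ \frac{v_{\bar1}}{\bar\xi},\ \frac{v_{k\bar1}}{\bar\xi}\in\mathcal C^\alpha_0 .
\tag{1}
$$
This list consists of $v$ and the coefficients of $dv$ and $\partial\bar\partial v$ in the *cone coframe* $\xi\,dz_1,dz_2,\dots,dz_n$ and its conjugate. Both $\mathcal C^\alpha$ and $\mathcal C^{2,\alpha}$ are algebras, contain $r^2$ and the smooth functions, and are closed under composition with smooth functions.

The space $\mathcal C^{4,\alpha,\beta}$ of [LZ, Definition 2.1] consists of the $v\in\mathcal C^{2,\alpha}\cap C^4(M)$ that satisfy, in adapted charts,
$$v_{k\bar l}\in\mathcal C^{2,\alpha},\qquad r^{-2}v_{1\bar1}\in\mathcal C^{2,\alpha}.\tag{2}$$

Throughout, $\omega=\omega_0+i\partial\bar\partial\varphi$ is a *$\mathcal C^{2,\alpha,\beta}$ conic cscK metric*. This means that $\varphi\in\mathcal C^{2,\alpha}$, that $\omega=ig_{a\bar b}\,dz_a\wedge d\bar z_b$ is a smooth Kähler metric on $M$ whose scalar curvature $S=g^{a\bar b}R_{a\bar b}$ is constant, and that near each point of $D$ it is uniformly equivalent to $i\partial\bar\partial(r^2+|z'|^2)$. On $M$ put
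$$
\Delta v=g^{a\bar b}v_{a\bar b},\qquad
\operatorname{grad}v=g^{a\bar b}v_{\bar b}\,\partial_a,\qquad
\mathcal Dv=\Delta^2v+R^{a\bar b}v_{a\bar b}.
$$
The Lichnerowicz operator $\mathcal D$ is real.

Let $\mathfrak h$ be the Lie algebra of holomorphic vector fields on $X$ tangent to $D$, which is the Lie algebra of $\operatorname{Aut}(X,D)$. Let $\mathfrak a\subset\mathfrak h$ consist of the fields that are parallel on $M$. We call $Y\in\mathfrak h$ *Killing* if the real field $Y+\bar Y$ is Killing on $M$. Finally, put
$$\mathcal K=\{v\in\mathcal C^{2,\alpha}\cap C^\infty(M):\ \mathcal Dv=0\text{ on }M\},\qquad \mathfrak h'=\operatorname{grad}\mathcal K .$$

**Theorem.**

**(a)** *The fields in $\mathfrak h'$ extend to elements of $\mathfrak h$, and*
$$\mathfrak h=\mathfrak a\oplus\mathfrak h',\qquad[\mathfrak a,\mathfrak h]=0,\qquad[\mathfrak h,\mathfrak h]\subset\mathfrak h'.$$
*The Killing fields in the ideal $\mathfrak h'$ form a real Lie algebra $\mathfrak k$, and $\mathfrak h'=\mathfrak k\oplus i\mathfrak k$. The Lie algebras $\mathfrak h'$ and $\mathfrak h$ are reductive.*

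**(b)** *Under the small angle condition $\alpha\beta<1-2\beta$, the space $\mathcal K$ is exactly the kernel of $\mathcal D$ on $\mathcal C^{4,\alpha,\beta}$.*

Together, (a) and (b) contain the main theorem of Li and Zheng [LZ, Theorems 1.3 and 4.1].

### Previous proofs

The smooth case is due to Matsushima [M] and Lichnerowicz [L]. The Kähler–Einstein cone case, where the relevant operator has second order, is treated in [LZ′]; see also [BBEGZ]. I know of two proofs for cscK cone metrics.

* Li and Zheng [LZ] assume the small angle condition. They estimate third and fourth derivatives of the potential, the Christoffel symbols and the Riemann tensor. They then solve a conic Laplace equation, prove fourth-order regularity of its solution, and justify $\int (\mathcal Du)\,\bar u=\int|\bar\partial\operatorname{grad}u|^2$ component by component.
* Zheng [Z, Theorem 6.1] proves the structure theorem for all $0<\beta\le1$, the most general result I know. His integration by parts rests on an asymptotic analysis of the metric, of its Christoffel symbols, and of functions in a different fourth-order Hölder space.

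### What is new

The contribution of this note is the proof. It differs from the earlier ones in three ways.

1. **The Hessian is absorbed.** Lemma 2 is a Caccioppoli inequality in which the unknown tensor $\bar\partial\operatorname{grad}v$ appears on both sides. We need no prior information about this tensor near $D$, so the asymptotic analysis disappears.
2. **No conic equation is solved.** The potential of $Y\in\mathfrak h$ is $u_0+Y\varphi$, where $u_0$ is its potential for the smooth metric $\omega_0$. Its regularity follows by differentiating the cscK equation along fields tangent to $D$ (Lemma 1).
3. **Normal regularity is read off from a determinant.** Part (b) follows from one Cauchy integral and the expansion of $\det(g_{a\bar b})$. The small angle condition is used only to make that integral converge.

Several ingredients have precedents. The local identities and the use of the reality of $\mathcal D$ are classical. Cut-off arguments are standard, and are used in the Kähler–Einstein case in [LZ′]. For Kähler–Einstein cone metrics, tangential differentiation appears in [D] and conormal regularity in [JMR]. The use of Cauchy's formula for small angles comes from the appendices of [B] and [LZ].

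### The analytic input

Apart from textbook facts, we use only the following linear second-order result. It is due to Donaldson [D, §4] and is stated in this form in [B, Corollary 2.6]; see also [GS, Theorem 1.2].

> **(S)** Let $\omega$ be a Kähler metric off $D$ in an adapted chart, with potential in $\mathcal C^{2,\alpha}$ and uniformly equivalent to the model cone metric. Suppose that $v,f\in\mathcal C^\alpha$, that $v$ is smooth off $D$, and that $\Delta v=f$ off $D$. Then $v\in\mathcal C^{2,\alpha}$ locally.

## 2. Differentiating the equation

Work in an adapted chart and write $\omega=i\partial\bar\partial\Phi$, with $\Phi-\varphi$ smooth. Define $G$ by
$$\det(\Phi_{a\bar b})=r^2e^G .\tag{3}$$
Then $e^G$ is the determinant of $\omega$ in the cone coframe, so $G\in\mathcal C^\alpha$. Since $\log r^2$ is pluriharmonic off $D$,
$$R_{a\bar b}=-G_{a\bar b},\qquad\Delta G=-S .\tag{4}$$

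Write $\partial^I$ for a product of $|I|\ge0$ of the commuting fields $\partial_a,\partial_{\bar a}$. Let $\mathcal A$ be the algebra of functions $v$, smooth off $D$, with $\partial^Iv\in\mathcal C^{2,\alpha}$ for every $I$. It contains $r^2$ and the smooth functions. It is closed under each $\partial^I$ and under composition with smooth functions.

**Lemma 1.** *The functions $\Phi$ and $G$ belong to $\mathcal A$.*

*Proof.* Let $\{v^1,\dots,v^n\}$ be the symmetric multilinear expression with $\{v,\dots,v\}=r^{-2}\det(v_{a\bar b})$. By (1), it lies in $\mathcal C^\alpha$ when all its entries lie in $\mathcal C^{2,\alpha}$. It obeys the Leibniz rule for $\partial_a$ and $\partial_{\bar a}$, with an extra term $-\beta\{v^1,\dots,v^n\}$ when $a=1$. Also $n\{v,\Phi,\dots,\Phi\}=e^G\Delta v$. Thus (3) and (4) give
$$\{\Phi,\dots,\Phi\}=e^G,\qquad n\{G,\Phi,\dots,\Phi\}=-Se^G.\tag{5}$$

We have $\Phi\in\mathcal C^{2,\alpha}$ by hypothesis, and $G\in\mathcal C^{2,\alpha}$ by (4) and (S). Let $m\ge1$, and suppose that all derivatives of $\Phi$ and $G$ of order less than $m$ lie in $\mathcal C^{2,\alpha}$. Let $|I|=m$. By (1), the functions $\partial^I\Phi$, $\partial^IG$ and $\partial^Ie^G$ lie in $\mathcal C^\alpha$.

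Apply $\partial^I$ to the first equation in (5). The left side becomes $e^G\Delta\partial^I\Phi$ plus terms whose entries have order less than $m$. Hence $\Delta\partial^I\Phi\in\mathcal C^\alpha$, and (S) gives $\partial^I\Phi\in\mathcal C^{2,\alpha}$.

Now apply $\partial^I$ to the second equation. The left side becomes $e^G\Delta\partial^IG$ plus terms whose entries are already known to lie in $\mathcal C^{2,\alpha}$. So (S) gives $\partial^IG\in\mathcal C^{2,\alpha}$, which completes the induction. ∎

## 3. The kernel produces holomorphic fields

In this section and the next, integrals and $L^2$ norms $\|\cdot\|$ are taken on $(M,\omega)$, which has finite volume.

Let $s$ be a defining section of $D$, with a smooth Hermitian norm such that $|s|<1$, and put $\tau=\log(-\log|s|^2)$. Near $D$, the form $|d\tau|^2\omega^n$ is at most $C|\zeta|^{-2}(\log|\zeta|)^{-2}$ times the Euclidean volume form. So $d\tau\in L^2$. Choose a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\chi_j=\eta(\tau-j)\in C^\infty_c(M)$ equal $1$ on any given compact subset of $M$ for large $j$, and
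$$\|d\chi_j\|\to0 .\tag{6}$$

**Lemma 2.** *If $v\in\mathcal K$, then $\operatorname{grad}v$ extends to an element of $\mathfrak h$.*

*Proof.* Since $v,G\in\mathcal C^{2,\alpha}$, both $\Delta v$ and $\Delta(\Delta v)=-R^{a\bar b}v_{a\bar b}$ lie in $\mathcal C^\alpha$. By (S), $\Delta v\in\mathcal C^{2,\alpha}$. In particular $v$, $dv$, $d\Delta v$ and $\operatorname{Ric}$ are bounded with respect to $\omega$.

Compute in a unitary frame on $M$, summing over repeated indices. Put
$$H_{\bar a\bar b}=\nabla_{\bar a}\nabla_{\bar b}v,\qquad P_{\bar a}=\nabla_bH_{\bar a\bar b}.$$
The Ricci identity and the contracted Bianchi identity $\nabla_aR_{b\bar a}=\nabla_bS=0$ give
$$P_{\bar a}=\nabla_{\bar a}\Delta v+R_{b\bar a}\nabla_{\bar b}v,\qquad \nabla_aP_{\bar a}=\mathcal Dv=0 .$$
Thus $P$ is bounded and divergence free. With $\chi=\chi_j$, integrate by parts twice:
$$
\begin{aligned}
\|\chi H\|^2
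&=-\int\chi^2P_{\bar a}\nabla_a\bar v-2\int\chi\,(\nabla_b\chi)\,H_{\bar a\bar b}\nabla_a\bar v\\
&=2\int\chi\,(\nabla_a\chi)\,P_{\bar a}\,\bar v-2\int\chi\,(\nabla_b\chi)\,H_{\bar a\bar b}\nabla_a\bar v\\
&\le C\|d\chi\|\,\bigl(1+\|\chi H\|\bigr).
\end{aligned}
$$
Every integrand is smooth with compact support in $M$, and $C$ does not depend on $j$. By (6), $\|\chi_jH\|\to0$. Hence $H=0$, that is, $\operatorname{grad}v$ is holomorphic on $M$.

This field has bounded length. So its components along $\partial_2,\dots,\partial_n$ are locally bounded near $D$, and its component along $\partial_\zeta$ is $O(|\zeta|^{1-\beta})$. By Riemann's extension theorem it extends holomorphically to $X$, and the extension is tangent to $D$. ∎

## 4. Proof of part (a)

Lemma 2 gives $\mathfrak h'\subset\mathfrak h$. We shall use that a bounded holomorphic function on $M$ extends to $X$ and is therefore constant. In particular, the kernel of $\operatorname{grad}$ on $\mathcal K$ consists of the constants.

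**Step 1: $\mathfrak h=\mathfrak a+\mathfrak h'$.** Let $Y\in\mathfrak h$. The smooth $(0,1)$-form $\iota_Y\omega_0$ is $\bar\partial$-closed. Hodge theory on $(X,\omega_0)$ gives
$$\iota_Y\omega_0=i(\gamma+\bar\partial u_0),$$
where $u_0$ is smooth and $\gamma$ is a harmonic, hence $d$-closed, $(0,1)$-form. Put $u=u_0+Y\varphi$. Since $Y$ is holomorphic, $\iota_Y\omega=i(\gamma+\bar\partial u)$ on $M$. Since $\nabla_a\gamma_{\bar b}=\partial_a\gamma_{\bar b}=0$, it follows that
$$g_{c\bar b}\nabla_aY^c=u_{a\bar b}.\tag{7}$$
Taking the trace gives
$$\Delta u=\nabla_aY^a=\partial_aY^a+Y(\log\det g).\tag{8}$$

In an adapted chart, tangency to $D$ means that $Y=Y^a\partial_a$ with all $Y^a$ holomorphic across $D$. By (3), the right side of (8) is $\partial_aY^a+\beta Y^1+YG$. So Lemma 1 gives
$$u\in\mathcal A,\qquad\Delta u\in\mathcal A .\tag{9}$$

Applying $\bar\partial$ to (8) gives $(\Delta u)_{\bar b}+R_{a\bar b}Y^a=0$. By (7) and the Bianchi identity, the divergence of this equation is $\mathcal Du=0$. Hence $u\in\mathcal K$.

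By Lemma 2, the field $A=Y-\operatorname{grad}u$ lies in $\mathfrak h$, so $\nabla^{0,1}A=0$. By (7), $\nabla^{1,0}A=0$. Thus $A\in\mathfrak a$.

**Step 2: the sum is direct.** For $A\in\mathfrak a$, the $(1,0)$-form $\sigma_A=\langle\,\cdot\,,A\rangle$ is parallel on $M$, hence closed and holomorphic. Every $Y\in\mathfrak h$ has bounded length, because the fields $\partial_a$ do. Therefore $\sigma_A(Y)$ is constant.

If $Y=\operatorname{grad}v$ with $v\in\mathcal K$, this constant is $\bar Av$. As $\bar A$ is divergence free, (6) gives
$$\int\chi_j\,\bar Av=-\int v\,\bar A\chi_j\to0 .$$
Hence
$$\sigma_A(\operatorname{grad}v)=\bar Av=0\qquad(A\in\mathfrak a,\ v\in\mathcal K).\tag{10}$$
Since $\sigma_A(A)=|A|^2$, the sum is direct, and $\mathfrak h'$ is the common kernel in $\mathfrak h$ of the forms $\sigma_A$.

**Step 3: brackets.** For $Y,Z\in\mathfrak h$, the equation $d\sigma_A=0$ gives
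$$\sigma_A([Y,Z])=Y\sigma_A(Z)-Z\sigma_A(Y)=0.$$
So $[\mathfrak h,\mathfrak h]\subset\mathfrak h'$.

Since $\mathcal D$ is real, $\mathcal K$ is closed under conjugation. Applying (10) to $\bar v$ gives $Av=0$. As $A$ is parallel,
$$[A,\operatorname{grad}v]=\nabla_A\operatorname{grad}v=\operatorname{grad}(Av)=0 .$$
Parallel fields also commute with each other, so $[\mathfrak a,\mathfrak h]=0$.

**Step 4: Killing fields.** For $Y=\operatorname{grad}v$ with $v\in\mathcal K$, Cartan's formula gives
$$\mathcal L_{Y+\bar Y}\,\omega=2i\partial\bar\partial\operatorname{Re}v .$$
This vanishes exactly when the holomorphic field $\operatorname{grad}\operatorname{Re}v\in\mathfrak h'$ is parallel. By Step 2, that happens exactly when $\operatorname{Re}v$ is constant.

Thus the Killing fields in $\mathfrak h'$ form the space $\mathfrak k=i\operatorname{grad}\mathcal K_{\mathbb R}$, where $\mathcal K_{\mathbb R}$ consists of the real elements of $\mathcal K$. It is a real Lie algebra, since both $\mathfrak h'$ and the Killing fields are closed under brackets. Since $\mathcal K=\mathcal K_{\mathbb R}\oplus i\mathcal K_{\mathbb R}$ and $\operatorname{grad}$ kills only the constants, $\mathfrak h'=\mathfrak k\oplus i\mathfrak k$.

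The flows of the fields in $\mathfrak k$ preserve $D$ and act isometrically on $M$. So the real $L^2$ inner product on $\mathfrak k$ is $\operatorname{ad}$-invariant, and $\mathfrak k$ is reductive. Hence so are its complexification $\mathfrak h'$ and, since $\mathfrak a$ is central, $\mathfrak h$. ∎

## 5. Proof of part (b)

Assume now that $\alpha\beta<1-2\beta$, and work in an adapted chart.

**Lemma 3.** *If $v,w\in\mathcal A$, then $v_1w_{\bar1}\in r^2\mathcal A$.*

*Proof.* We first show that
$$r^{-2}v_1\in\mathcal C^\alpha\qquad\text{for every }v\in\mathcal A.\tag{11}$$
The claim is local near $D$. So we may multiply $v$ by a compactly supported smooth function of $\zeta$ equal to $1$ near $0$, and restrict $z'$ to a smaller polydisc $U'$. Then $f=r^{-2}v_{1\bar1}$ has finite $\mathcal C^\alpha$ norm on $\mathbb C\times U'$, and $\partial_{\bar\zeta}\partial_\zeta v=|\zeta|^{2\beta-2}f$.

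For fixed $z'$, apply the Cauchy–Pompeiu formula to $\partial_\zeta v$ outside the disc of radius $\varepsilon$. Since $\partial_\zeta v=O(|\zeta|^{\beta-1})$, the boundary term is $O(\varepsilon^\beta)$. Letting $\varepsilon\to0$ gives, for $\zeta\ne0$,
$$\partial_\zeta v(\zeta,z')=\frac1\pi\int_{\mathbb C}\frac{|y|^{2\beta-2}f(y,z')}{\zeta-y}\,d^2y ,$$
where $d^2y$ is Lebesgue measure. Substituting $y=t\zeta$, we obtain
$$(r^{-2}v_1)(\zeta,z')=\frac1\pi\int_{\mathbb C}\frac{|t|^{2\beta-2}}{1-t}\,f(t\zeta,z')\,d^2t .$$
The map $\zeta\mapsto t\zeta$ multiplies $\xi$ by a constant of modulus $|t|^\beta$. So the $\mathcal C^\alpha$ norm of $f(t\zeta,z')$ is at most $1+|t|^{\alpha\beta}$ times that of $f$. Moreover
$$\int_{\mathbb C}\frac{|t|^{2\beta-2}\,(1+|t|^{\alpha\beta})}{|1-t|}\,d^2t<\infty ,$$
because the singularities at $0$ and $1$ are integrable and $2\beta+\alpha\beta<1$. This proves (11).

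Let $\mathcal B$ be the algebra of functions $q$, smooth off $D$, with $\partial^Iq\in\mathcal C^\alpha$ for every $I$. Each $\partial^I(r^{-2}v_1)$ is a linear combination of functions $r^{-2}(\partial^Jv)_1$. So (11) gives $r^{-2}v_1\in\mathcal B$. By conjugation, $r^{-2}w_{\bar1}\in\mathcal B$. Hence $r^{-2}v_1w_{\bar1}\in r^2\mathcal B$.

It remains to see that $r^2\mathcal B\subset\mathcal A$. The space $r^2\mathcal B$ is stable under every $\partial^I$. For a function in this space, the first group of expressions in (1) therefore lies in $\mathcal B$, and the second lies in $\bar\xi\mathcal B$ or $\xi\mathcal B$, hence in $\mathcal C_0^\alpha$. So $r^2\mathcal B\subset\mathcal C^{2,\alpha}$, and stability gives $r^2\mathcal B\subset\mathcal A$. ∎

*Proof of (b).* A solution $v\in\mathcal C^{4,\alpha,\beta}$ of $\mathcal Dv=0$ is smooth on $M$ by interior elliptic regularity, so it lies in $\mathcal K$.

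Conversely, let $v\in\mathcal K$, and apply Step 1 to $Y=\operatorname{grad}v$. By Step 2, the resulting function $u$ has the same gradient as $v$, so $v-u$ is constant. By (9), $v\in\mathcal A$ and $\Delta v\in\mathcal A$. In particular $v_{k\bar l}\in\mathcal C^{2,\alpha}$. To prove (2), it now suffices to show that $v_{1\bar1}$ lies in the ideal $r^2\mathcal A$ of $\mathcal A$.

Put $\Psi=\Phi+tv$, with $t$ an indeterminate, and compute coefficientwise modulo $r^2\mathcal A$. In the expansion of $\det(\Psi_{a\bar b})$, every term that does not contain $\Psi_{1\bar1}$ contains a factor $(\Psi_{\bar l})_1(\Psi_k)_{\bar1}$. By Lemma 3 these terms are congruent to zero. Hence
$$
\Psi_{1\bar1}\,\det(\Psi_{k\bar l})_{k,l\ge2}\ \equiv\ \det(\Psi_{a\bar b})\ =\ r^2e^G(1+t\,\Delta v)+O(t^2).
$$
Write $\det(\Psi_{k\bar l})=p+tq+O(t^2)$, with $p,q\in\mathcal A$. Since $e^G$ and $\Delta v$ lie in $\mathcal A$, the coefficients of $1$ and $t$ give
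$$p\,\Phi_{1\bar1}\equiv0,\qquad p\,v_{1\bar1}+q\,\Phi_{1\bar1}\equiv0 .$$
By uniform equivalence with the model metric, $p=\det(\Phi_{k\bar l})$ is locally bounded below by a positive constant. (For $n=1$ it equals $1$.) So $p$ is invertible in $\mathcal A$. It follows that $\Phi_{1\bar1}\equiv0$, and then that $v_{1\bar1}\equiv0$. Thus $v\in\mathcal C^{4,\alpha,\beta}$. ∎

**Remark.** The argument also proves the regularity theorem [LZ, Theorem 1.2]. We have just shown that $\Phi$ satisfies (2). The potential of $\omega$ relative to $\omega_0$, or to the model metric $\omega_0+\lambda\, i\partial\bar\partial|s|^{2\beta}$, differs from $\Phi$ by $f+r^2h$ with $f,h$ smooth. Clearly $(r^2h)_{1\bar1}\in r^2\mathcal A$. Also $f_{1\bar1}=|\zeta|^2\partial_\zeta\partial_{\bar\zeta}f\in r^2\mathcal A$, by Lemma 3 applied to $\zeta$ and $\bar\zeta$. So that potential lies in $\mathcal C^{4,\alpha,\beta}$.

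## References

[BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. Reine Angew. Math. 751 (2019); arXiv:1111.7158.

[B] S. Brendle, *Ricci flat Kähler metrics with edge singularities*, Int. Math. Res. Not. (2013); arXiv:1103.5454.

[D] S. K. Donaldson, *Kähler metrics with cone singularities along a divisor*, in Essays in Mathematics and its Applications, Springer, 2012; arXiv:1102.1196.

[GS] B. Guo, J. Song, *Schauder estimates for equations with cone metrics, II*, arXiv:1809.03116.

[JMR] T. Jeffres, R. Mazzeo, Y. A. Rubinstein, *Kähler–Einstein metrics with edge singularities*, Ann. of Math. 183 (2016); arXiv:1105.5216.

[LZ] L. Li, K. Zheng, *Uniqueness of constant scalar curvature Kähler metrics with cone singularities, I: Reductivity*, arXiv:1603.01743.

[LZ′] L. Li, K. Zheng, *Generalized Matsushima's theorem and Kähler–Einstein cone metrics*, arXiv:1511.02410.

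[L] A. Lichnerowicz, *Sur les transformations analytiques des variétés kählériennes compactes*, C. R. Acad. Sci. Paris 244 (1957).

[M] Y. Matsushima, *Sur la structure du groupe d'homéomorphismes analytiques d'une certaine variété kählérienne*, Nagoya Math. J. 11 (1957).

[Z] K. Zheng, *Geodesics in the space of Kähler cone metrics, II. Uniqueness of constant scalar curvature Kähler cone metrics*, Comm. Pure Appl. Math. 72 (2019); arXiv:1709.09616.

Theorem numbers refer to the arXiv versions.
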